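\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{On strongly $p$-embedded subgroups of type $\PSL_3(p)$}
\author{Claude}
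\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite group. A subgroup $H<G$ is called \emph{strongly $p$-embedded} if its order is divisible by $p$ while $H\cap H^g$ is a $p'$-group for every $g\in G\setminus H$. In the programme on groups of local characteristic $p$ \cite{MSS,PPSS}, one typically builds a subgroup $H$ of Lie type inside an unknown group $G$. The last obstacle to proving $G=H$ is that $H$ might be strongly $p$-embedded. In Lie rank at least $2$ the classification of the finite simple groups excludes this, but the programme aims to reprove part of the classification and so cannot appeal to it.

Instead one makes an inductive assumption. A \emph{$\mathcal K$-group} is a finite group whose composition factors are cyclic, alternating, of Lie type or among the $26$ sporadic groups. We call $G$ a \emph{$\mathcal K_2$-group} if the normalizer of each non-trivial $2$-subgroup of $G$ is a $\mathcal K$-group.

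Let $p$ be odd and let $H$ be strongly $p$-embedded in a $\mathcal K_2$-group, with $F^*(H)$ simple of Lie type in characteristic $p$ and of Lie rank at least $2$. Parker and Stroth showed in \cite{PS1} that $F^*(H)$ is $\PSp_4(p)$ or $\PSL_3(p)$, and in \cite[Theorem 1.1]{PS2} that it is $\PSL_3(p)$. They left this last case open for every odd prime, and we know of no later work that settles it. We reduce this infinite family of exceptions to four groups.

\begin{theorem}\label{main}
Let $p$ be an odd prime and let $H$ be a strongly $p$-embedded subgroup of a $\mathcal K_2$-group $G$. If $F^*(H)$ is a simple group of Lie type in characteristic $p$ and of Lie rank $2$, then $p\in\{5,7,11,13\}$ and $F^*(H)\cong\PSL_3(p)$.
\end{theorem}

In view of \cite[Theorem 1.1]{PS2}, this follows from the next two theorems.

\begin{theorem}\label{large}
Let $p\ge17$ be a prime. If $H$ is strongly $p$-embedded in a $\mathcal K_2$-group $G$, then $F^*(H)\not\cong\PSL_3(p)$.
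\end{theorem}

\begin{theorem}\label{three}
If $H$ is strongly $3$-embedded in a finite group $G$, then $F^*(H)\not\cong\PSL_3(3)$.
\end{theorem}

The difficulty with $\PSL_3(p)$, pointed out in \cite{PS2}, is that the centralizer of an involution $t$ has cyclic Sylow $p$-subgroups. Coprime action therefore does not force $O_{p'}(C_G(t))$ into $H$. We use instead two commuting root subgroups $P$ and $P_s$, which centralize commuting involutions $t$ and $s$ respectively. For a suitable Frobenius group $B$ with kernel $P$, we show that $t$ lies in a unique maximal $B$-invariant $2$-subgroup $W$, and that the $P_s$-conjugates of $W$ intersect trivially. A count inside $O_2(C_G(s))$ then puts $W$ into $C_G(t)$, and the fusion of $t$ in $W$ gives a contradiction. The only classification theorem applied to $G$ in this proof is that of the simple groups of $2$-rank two \cite{ABG}.

We do not settle the primes $5$, $7$, $11$ and $13$. Both our estimates and our inspection of $\mathcal K$-groups need $p\ge17$.

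The proof of Theorem~\ref{three} makes no $\mathcal K$-group assumption. It counts triples of elements of order $3$ with product $1$, an idea of Feit and Thompson \cite{FT}. Astill and Parker \cite{AP} have characterized $\SL_3(3)$ by its $3$-local structure, and we claim no priority for the case $H\cong\PSL_3(3)$. Our argument also covers $H\cong\Aut(\PSL_3(3))$.

Section 2 contains facts about $\PSL_3(p)$, coprime action and $\mathcal K$-groups. Theorems~\ref{large} and \ref{three} are proved in Sections 3 and 4. We write $\Sol(X)$ for the soluble radical of $X$ and $n_2$ for the $2$-part of an integer $n$. For a $2$-group $S$, the subgroup $J(S)$ is generated by the elementary abelian subgroups of maximal order.

\section{Preliminaries}

In this section $p\ge17$ and $H$ is a group with $H^*=F^*(H)\cong\PSL_3(p)$. Put $H_0=H\cap\PGL_3(p)$. After conjugating in $\Aut(H^*)$, we have $H=H_0$ or $H=H_0\gen\iota$, where $\iota$ is the inverse transpose map. The group $H_0$ consists of the images of the matrices with determinant in a subgroup $\Lambda$ of $\GF(p)^\times$ of order
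\[ m\in\{p-1,(p-1)/3\}. \]
Note that $m$ is even and $m\ge6$. Writing matrices modulo scalars, set
\[ t=\diag(1,1,-1),\qquad s=\diag(-1,1,1),\qquad Z=\{\diag(1,1,\lambda)\mid\lambda\in\Lambda\}. \]
Let $T$ be the diagonal subgroup of $H_0$, let $L\cong\SL_2(p)$ act on the first two coordinates, and let $P\le L$ be the root subgroup in position $(1,2)$. Put
\[ M=C_H(t),\qquad D=C_M(L). \]
The involution $w\in H^*$ which interchanges the first and third coordinates normalizes $T$ and interchanges $t$ and $s$. For a subgroup $Y$ we write $Y_s=Y^w$. Finally, put $B=PZ_s$.

\begin{lemma}\label{facts}
The following hold.
\begin{enumerate}
\item $M=LTD$, $M/D\cong\PGL_2(p)$ and $T$ induces $\Aut(P)$ on $P$. Also $C_H(P)=O_p(C_H(P))D$.
\item Either $D=Z$, or $D=Z\gen\delta$ where $\delta$ inverts $Z$, $\delta^2=t$ and $[\delta,Z_s]=Z$. Hence $t$ is the only involution of $D$, every $Z_s$-invariant $2$-subgroup of $D$ lies in $O_2(D)$, and $C_{O_2(D)}(O_2(Z))\le Z$.
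\item $B$ is a Frobenius group which is centralized by $P_s$ and $t$. Moreover $s$ inverts $P$ and $t$ inverts $P_s$.
\item The centralizer of each involution of $H$ has Sylow $p$-subgroups of order $p$. The centralizer of each element of order $p$ has a normal Sylow $p$-subgroup.
\item $t^H$ is the set of involutions of $H_0$. We have $t^H\cap Ds=\{s,st\}$, and these two elements are conjugate under $L$.
\item $L$ has no subgroup of index $p$, and no non-trivial projective representation of degree less than $(p-1)/2$ in characteristic other than $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (vi) is classical and the rest is matrix calculation. In (ii), $\delta$ is the product of $\iota$ and $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in L$. For the last assertions of (ii), note that $O_2(D)=O_2(Z)$ unless $D$ is a $2$-group. In (iv), the involutions outside $H_0$ are polarities and have centralizer $\mathrm{SO}_3(p)$ in $H^*$.
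\end{proof}

We use two consequences without comment. If $M$ acts on a $k$-group $J$ for a prime $k\ne p$, then $|J:C_J(P)|$ is a power of $k^{p-1}$, by (i). If $B$ acts on an elementary abelian $2$-group $E$, then $[E,P]$ is a free $Z_s$-module, by (iii).

For a $2$-group $J$ with $C_J(P)=1$, the next lemma is in \cite[Section 2]{PS1}.

\begin{lemma}\label{dih}
Suppose that $P\gen s\cong\Dih(2p)$ acts on a $p'$-group $J$.
\begin{enumerate}
\item Every involution in $Js$ is $J$-conjugate to an element of $C_J(P)s$.
\item If $J$ is a $2$-group, then $s$ normalizes exactly $|J:C_J(P)|^{1/2}$ Sylow $p$-subgroups of $JP$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in Js$ is an involution and $g\in P^\#$, then $\gen{x,x^g}$ is dihedral of order divisible by $p$. So $x$ normalizes a $J$-conjugate of $P$, which gives (i).

For (ii), put $E=\Omega_1(Z(J))$. By the same argument, the preimage of an $s$-invariant Sylow $p$-subgroup of $JP/E$ has the form $EP_1$ with $P_1$ of order $p$ and inverted by $s$. Its $s$-invariant Sylow $p$-subgroups correspond to the fixed points of $s$ on the free $\gen s$-module $[E,P_1]=[E,P]$. There are $|[E,P]|^{1/2}$ of these, and (ii) follows by induction.
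\end{proof}

\begin{lemma}\label{nilp}
Suppose that $M$ acts on a $\mathcal K$-group $R$ of order prime to $p$. Assume that $C_R(P)$ is centralized by $L$ and is isomorphic to a subgroup of $D$. Then $R$ is soluble and $[R,P]\le F(R)$.
\end{lemma}

\begin{proof}
On each $M$-invariant section of $R$, the fixed points of $P$ are fixed by $L$ and form a section of $D$. Let $\Xi$ be a chief factor of $RM$ in $R$. If $\Xi$ is non-abelian, then $P$ normalizes its simple factors, because $C_\Xi(P)$ is soluble. Hence so does $L$. By the Schreier property $L$ induces inner automorphisms on these $p'$-groups, and so $P$ centralizes $\Xi$, which is absurd. Thus $R$ is soluble and $\Xi$ is an elementary abelian $\ell$-group with $\dim C_\Xi(P)\le2$.

It suffices to show that $P$ centralizes $R/C_R(\Xi)$. If not, choose an $M$-invariant subgroup $Y$ of $F(R/C_R(\Xi))$ minimal subject to $[Y,P]\ne1$. Then $Y$ is a $k$-group for a prime $k\ne\ell$, and $Y=[Y,L]$. The subgroup $Y_0=C_Y(P)=C_Y(L)$ contains $\Phi(Y)$. It is therefore normal, and hence central, in $Y$. Also $Y/Y_0$ is an irreducible $M$-module.

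Extend the scalars of $\Xi$ to an algebraically closed field. Suppose that an $L$-invariant subgroup of $Y$ induces an abelian group on a $YL$-submodule of $\Xi$. We claim that $P$ fixes all its weights. Indeed, if the weight of a vector $v$ is moved by $P$, then the sum of the $P$-translates of $v$ is fixed by $L$ and involves exactly $p$ weights. This contradicts Lemma~\ref{facts}(vi). In particular, $Y$ is non-abelian.

Choose a weight $\chi$ of $Y_0$ on $\Xi$ which is non-trivial on $Y'$. Let $Y_1/Y_0$ be the radical of the $L$-invariant form $\chi([x,y])$ and write $|Y:Y_1|=k^{2n}$. Then $2n\ge(p-1)/2$. By the claim, a weight space of $Y_1$ lying over $\chi$ is $YP$-invariant. On it $[Y,P]$ induces an extraspecial group of order $k^{1+2n}$. By \cite[V.17.13]{Hup}, an irreducible constituent for $[Y,P]P$ has degree $k^n$, and its character on $P$ is a multiple of the regular character plus or minus a linear character. Since $\dim C_\Xi(P)\le2$, we obtain
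\[ k^n\equiv\pm1\pmod p,\qquad k^n<3p,\qquad n\ge(p-1)/4. \]
The only solution is $p=17$, $k=2$, $n=4$.

Now $Y/Y_0$ has dimension at least $16$, so $Y_1>Y_0$ and the form is not $M$-invariant. Thus $|Y'|>2$. As $Y_0$ is an abelian section of $D$, it follows that $Y_0=Y'$ is a fours group. The quadratic form $\chi(x^2)$ on $Y/Y_0$ is linear on $Y_1/Y_0$, and it vanishes there because $P$ has no non-zero fixed vectors. Hence $\PSL_2(17)$ embeds in $\Omega_8^\pm(2)$. This is false by \cite{Atlas}.
\end{proof}

We turn to almost simple $\mathcal K$-groups. For the rest of this section we assume the following.

\begin{hypothesis}\label{hypX}
$X$ is an almost simple $\mathcal K$-group with socle $K$, and $P\le K$ is a Sylow $p$-subgroup of $X$ of order $p\ge17$. We have $C_X(P)=P\times E$ with $|E|$ dividing $2m$. The element $z\in N_X(P)$ has order $m$ and acts faithfully on $P$, and $s=z^{m/2}$.
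\end{hypothesis}

Call a group of Lie type \emph{special} if it is of type $\mathrm B_2$ or $\mathrm F_4$ in characteristic $2$, or of type $\mathrm G_2$ in characteristic $3$, twisted or not. The arithmetic in the next lemma is of the kind used by Hering \cite{Her}.

\begin{lemma}\label{arith}
Suppose that $K$ is of Lie type over $\GF(q)$ and is not special, where $q=r^f$ for a prime $r\ne p$. Let $e$ be the order of $q$ modulo $p$, and put $\nu=ef$ and $\nu'=\lcm(2,\nu)$. Then $|N_X(P):C_X(P)|$ divides $\nu'$, and $(r,\nu,p)$ is one of
\[ (7,3,19),\quad(2,5,31),\quad(2,14,43),\quad(2,18,19). \]
\end{lemma}

\begin{proof}
The cyclotomic polynomial $\Phi_e$ occurs once in the order formula of $K$, and $P$ lies in a torus of order $\Phi_e(q)$ in the group of inner-diagonal automorphisms.

We claim that $N_X(P)$ induces on $P$ a subgroup of $\gen{r,-1}\le\GF(p)^\times$. For classical $K$, the eigenvalues other than $1$ of a generator of $P$ on the natural module lie in one orbit of $\gen{q,-1}$. Field and graph automorphisms raise them to powers $\pm r^i$, except for triality, which centralizes a Sylow $p$-subgroup. For exceptional $K$, the inner-diagonal automorphisms induce a group of order dividing $\lcm(2,e)$, by the list of relative Weyl groups in \cite{BMM}. In the algebraic group, elements $x$ of order $p$ have connected centralizers, and field and graph automorphisms send $x$ to conjugates of the elements $x^{\pm r^i}$. This proves the claim and the first assertion.

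In particular $m$ divides $\nu'$, and so $\nu\ge3$. Also $(r,\nu)\ne(2,6)$, as $p\nmid63$. By Zsigmondy's theorem $r^\nu-1$ has primitive prime divisors. Each such prime $\ell$ satisfies $\ell\equiv1\pmod\nu$, so $\ell\ge5$ and $\ell\nmid2m$. If $K$ had an outer diagonal automorphism of order $\ell$, then $e\le2$ and $K$ would be linear or unitary of dimension at least $5$, giving $p^2\mid|K|$. Therefore the full $\ell$-part of $r^\nu-1$ divides $|C_K(P)|$. Hence $\ell=p$, and $\Phi_\nu(r)$ is $p$ or $p\ell_0$, where $\ell_0$ is the largest prime divisor of $\nu$. Moreover $\nu'$ divides $p-1$, which divides $3\nu'$. Thus
\[ p\in\{\nu'+1,\,3\nu'+1\}. \]
Put $\varphi=\varphi(\nu)$. We have $\Phi_\nu(r)>2^\varphi/4$ and $\ell_0\le\varphi+1$, and $\nu'\le\varphi^2$ when $\nu'>6$. So $2^\varphi<4(\varphi+1)(3\varphi^2+1)$, which gives $\varphi\le12$. This leaves $\nu\le16$ and $\nu\in\{18,20,21,22,24,26,28,30,36,42\}$. Solving $\Phi_\nu(r)\in\{p,p\ell_0\}$ for each of these, with $r$ prime and $p\ge17$, gives the four triples.
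\end{proof}

\begin{proposition}\label{Kgp}
Let $c$ be a divisor of $m$ which is the order of an element of $E$, and assume that
\begin{equation}\label{star}
z^c\in\Sol(C_X(s))\quad\text{and}\quad O_2(\gen{z^c})\le O_{2',2}(C_X(s)).
\end{equation}
\begin{enumerate}
\item If $c=1$, then $P$ centralizes every $P\gen z$-invariant $2$-subgroup of $X$.
\item Suppose that $|N_X(P):C_X(P)|=p-1$ and that $E$ centralizes a subgroup $L\ge P$ isomorphic to $\SL_2(p)$ or $\PSL_2(p)$. Then $K=L$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take centralizers and subgroups of the known simple groups from \cite{Atlas} and \cite[Chapters 4 and 5]{GLS3}.

\emph{Alternating groups.} Let $K=\Alt(n)$, so $p\le n<2p$. The involution $s$ has at least eight $2$-cycles, and so $\Sol(C_X(s))$ fixes each of them. Hence $z^c\in\gen s$ and $c\ge3$. This disposes of (i) and shows that $n-p\ge3$. In (ii), $L$ centralizes $\Alt(n-p)$ and so acts transitively on the $p$ points moved by $P$. This contradicts Lemma~\ref{facts}(vi).

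\emph{Sporadic groups.} If $p\ge23$, then $E$ and $\Sol(C_X(s))$ are $\{2,3\}$-groups. By \eqref{star}, $p-1$ has no other prime divisors, and so $p=37$. As $12$ divides $m$, we get $K=\mathrm J_4$ and $N_X(P)=37{:}12$. So (ii) does not arise. Part (i) holds because $|K|_2=2^{21}$ and $2$ has order $36$ modulo $37$.

For $p=17$ or $19$, the bound on $|E|$ excludes the Monster. In the other groups $E$ has exponent at most $2$, so $c\le2$. If $p=19$, then $K$ is $\mathrm J_1$, $\mathrm J_3$, $\mathrm{O'N}$, $\mathrm{HN}$, $\mathrm{Th}$ or $\mathrm B$, and $\Sol(C_X(s))$ is a $2$-group, whereas $3$ divides the order of $z^c$. If $p=17$, then $K$ is $\mathrm J_3$, $\mathrm{He}$, $\mathrm{Fi}_{23}$, $\mathrm{Fi}_{24}'$ or $\mathrm B$, and $s\in K$. Here the $2$-elements of $O_{2',2}(C_X(s))$ have order at most $4$, whereas $z^c$ has order $8$ or $16$. Both cases contradict \eqref{star}.

So let $K$ be of Lie type in characteristic $r$. If $r=p$, then $K=\PSL_2(p)$ and both statements hold. Assume that $r\ne p$. We use two criteria for (i).

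If $r$ is odd and $K$ has a faithful projective representation of degree less than $p-1$ in characteristic $r$, then (i) holds. This follows from It\^o's theorem that a soluble linear group of degree less than $p-1$, in coprime characteristic, has a normal Sylow $p$-subgroup \cite[Chapter 14]{Isa}. If $r=2$ and (i) fails, then $P\gen z$ normalizes a proper parabolic subgroup of $K$, by the Borel--Tits theorem \cite[Section 3.1]{GLS3}. This parabolic subgroup contains $P$.

\emph{Special groups.} For $r=3$, the representation of degree $7$ gives (i). In types $\mathrm B_2$, $\mathrm F_4$ and ${}^2\mathrm F_4$, if $p$ divides the order of a proper parabolic subgroup then $p^2$ divides $|K|$. In type ${}^2\mathrm B_2$, the normalizer in $X$ of a Borel subgroup is $2$-closed, and so cannot contain $P\gen s$. Thus (i) holds.

In (ii), Lemma~\ref{facts}(vi) leaves only the types $\mathrm F_4$ and ${}^2\mathrm F_4$. It also shows that $L$ lies in no proper parabolic subgroup, so $L\cong\PSL_2(p)$. The algebraic group $\mathrm F_4$ in characteristic $2$ contains no $\PSL_2(p)$ with $p>17$ \cite{LS}. Hence $p=17$ and $K=\mathrm F_4(q)$. Then $q^4+1$ divides $|C_K(P)|$, which forces $q=2$. Since $N_K(P)=17{:}8$, we have $X=K.2$, $E=1$ and $z\notin K$. As $O(C_X(s))=1$, \eqref{star} gives $O_2(C_X(s))\not\le K$. Every involution of $K$ centralizes an element $x$ of order $3$ in a long or short root subgroup $\SL_2(2)$. Taking $x\in C_K(s)$, coprime action on $O_2(C_X(s))$ shows that $x$ commutes with an element of $X\setminus K$. This is impossible, because $X\setminus K$ interchanges the two $K$-classes of such elements $x$.

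The four triples of Lemma~\ref{arith} remain. The hypothesis of (ii) can hold only for the last one.

\emph{The triple $(7,3,19)$.} As $19^2\nmid|K|$, the group $K$ is $\mathrm G_2(7)$ or is classical of dimension at most $12$. So (i) holds.

\emph{The triple $(2,14,43)$.} Here $|E|$ divides $28$. If $e$ is odd, then $127$ divides $|E|$. If $e$ is even and $K\ne\PSU_7(2)$, then $K$ has an element of order $129$. So $K=\PSU_7(2)$, and $P$ lies in no proper parabolic subgroup.

\emph{The triple $(2,5,31)$.} Here $m=10$ and $|E|$ divides $20$. So $K$ contains neither $3\times\SL_5(2)$ nor an element of order $341$. This leaves
\[ \PSL_2(32),\ \SL_5(2),\ \SL_6(2),\ \Sp_{10}(2),\ \Omega_{10}^+(2),\ \Omega_{12}^+(2). \]
In the first case the normalizer of a Borel subgroup is $2$-closed. In the next four, $s$ interchanges the two dual $5$-dimensional modules for $P$, and $P\gen s$ normalizes no proper parabolic subgroup.

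Let $K=\Omega_{12}^+(2)$, with natural module $V$. If (i) fails, then $z$ fixes a singular vector of the hyperbolic plane $C_V(P)$, and so centralizes this plane. We may identify $[V,P]$ with $\GF(32)^2$, carrying the quadratic form $\mathrm{Tr}(xy)$, so that $s$ interchanges the coordinates and $\gen{z^2}$ is the Galois group. The isometry group of the trace form on $\GF(32)$ is isomorphic to $\Sym(6)$. Acting diagonally, it lies in $C_K(s)$ and contains $z^2$. This contradicts \eqref{star}.

\emph{The triple $(2,18,19)$.} Here $|E|$ divides $36$. If $e$ is odd, then $73$ divides $|E|$, so $e$ is even. Classical groups other than $\PSU_3(8)$ and $\PSU_9(2)$ then have elements of order $513$, and in $\mathrm E_8(2)$ the centralizer of $P$ contains $\SU_3(2)$. As $27\nmid|E|$, the group $K$ is one of
\[ \PSU_3(8),\ \mathrm G_2(8),\ \PSU_9(2),\ {}^2\mathrm E_6(2),\ \mathrm E_7(2). \]
None of these has a proper parabolic subgroup of order divisible by $19$, so (i) holds.

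Assume the hypothesis of (ii). The first two groups have order prime to $5$ and so do not contain $L$. In $\PSU_9(2)$ the group $L$ is absolutely irreducible on the natural module, so it cannot centralize $E\cap K$, which has order $3$.

In ${}^2\mathrm E_6(2).3$ the centralizer of $P$ has order $57$. The centralizer of its subgroup of order $3$ has $\PSU_3(8)$ as its only non-abelian composition factor, and so does not involve $L$. In $\mathrm E_7(2)$ the group $E$ has order $9$ and contains an element with centralizer $3.{}^2\mathrm E_6(2).3$, so this case is excluded. We are left with $K={}^2\mathrm E_6(2)$ and $E=1$. The inner-diagonal automorphisms induce a group of order $9$ on $P$, so $s$ is a graph automorphism. Thus $C_K(s)$ is $\mathrm F_4(2)$ or $[2^{15}].\Sp_6(2)$, and $\Sol(C_X(s))$ is a $2$-group. This contradicts \eqref{star}, as $c=1$ and $3$ divides $m$.
\end{proof}

\section{The proof of Theorem~\ref{large}}

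Suppose that $(G,H)$ is a counterexample. As $H$ has $p$-rank $2$, coprime action gives $O_{p'}(G)\le H$, and so $O_{p'}(G)=1$. Each simple factor of a minimal normal subgroup $G_1$ of $G$ therefore meets $H$ in a non-trivial subnormal subgroup, and so contains $H^*$. Thus $G_1$ is simple. The Frattini argument gives $G=G_1H$, so $(G_1,H\cap G_1)$ is also a counterexample. We may therefore assume the following.

\begin{hypothesis}
$G$ is a simple $\mathcal K_2$-group, $p\ge17$, and $H$ is strongly $p$-embedded in $G$ with $F^*(H)\cong\PSL_3(p)$.
\end{hypothesis}

We use the notation introduced before Lemma~\ref{facts}, and put
\[ C=C_G(t),\qquad R=O_{p'}(C),\qquad Q=O_2(C). \]
Each statement below has a mirror image, obtained by conjugating with $w$. Since $p$ divides the order of every involution centralizer in $H$, involutions of $H$ that are conjugate in $G$ are conjugate in $H$ \cite[Lemma 3.5]{PS1}. Hence
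\begin{equation}\label{fus}
t^G\cap H\subseteq H_0\quad\text{and}\quad t^G\cap Ds=\{s,st\}.
\end{equation}
Let $\mathcal N$ be the set of $2$-local subgroups of $G$ which contain $B\gen t$. For $N\in\mathcal N$ write $R_N=O_{p'}(N)$.

\begin{lemma}\label{loc1}
Let $N\in\mathcal N$. Then $P\in\Syl_p(N)$ and $C_N(P)=P\times(D\cap N)$. If $M\le N$, then $N_N(P)\le M$, $R_N$ is soluble and $[R_N,P]\le F(R_N)$.
\end{lemma}

\begin{proof}
Suppose that a subgroup $A\le H$ of order $p^2$ normalizes a non-trivial $2$-subgroup $I$ of $G$. Then $A$ is elementary abelian, so $C_I(a)\ne1$ for some $a\in A^\#$. As $C_G(a)=C_H(a)$ has a normal Sylow $p$-subgroup, $A$ centralizes $C_I(a)$. This contradicts Lemma~\ref{facts}(iv). Hence $P\in\Syl_p(N)$.

Now $C_N(P)=P\times O_{p'}(C_N(P))$. The second factor contains $t$ and embeds in $D$, by Lemma~\ref{facts}(i). So it centralizes $t$ and lies in $C_M(P)=P\times D$. The last sentence follows from Lemmas~\ref{facts}(i) and \ref{nilp}.
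\end{proof}

\begin{lemma}\label{loc2}
Let $N\in\mathcal N$.
\begin{enumerate}
\item If $M\le N$, then $N=R_NM$. In particular, $C=O(C)QM$, $R=O(C)QD$ and $C/R\cong\PGL_2(p)$.
\item Every $B$-invariant $2$-subgroup of $N$ lies in $R_N(D\cap N)$.
\item The maximal $B$-invariant $2$-subgroups of $N$ contain $t$ and are conjugate under $O(Z)\cap N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=\overline N=N/R_N$. If $\overline P$ is normal in $X$, then $M\not\le N$ and (ii) is clear. For (i) and (ii) we may therefore assume that $X$ is almost simple. Then Hypothesis~\ref{hypX} holds, with $E=\overline{D\cap N}$ and $\gen z=\overline{Z_s}$.

Put $c=|Z:Z\cap R|$. We verify \eqref{star}. By Lemma~\ref{dih}(i) and \eqref{fus}, the $N$-conjugates of $s$ in $R_Ns$ fall into at most two $R_N$-classes. So $\overline{C_N(s)}$ has index at most $2$ in $C_X(\overline s)$. By Lemma~\ref{loc1}, $R_s=F(R_s)(D_s\cap R_s)$ is soluble, and $O_2(Z_s\cap R_s)\le O_{2',2}(R_s)$. Both $R_s$ and $O_{2',2}(R_s)$ meet $C_N(s)$ in normal subgroups, and $Z_s\cap R_s$ has index $c$ in $Z_s$. This gives \eqref{star}.

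First take $N=C$. Then $\overline Z\le E$ is cyclic of order $c$, and Proposition~\ref{Kgp}(ii) shows that $RL$ is normal in $C$. By the Frattini argument $C=RM$. In particular $D\le R$, and so $c=1$. Now both parts of Proposition~\ref{Kgp} are available for every $N$, and with Lemma~\ref{loc1} they give (i) and (ii).

For (iii), consider the $P$-invariant Sylow $2$-subgroups $\Sigma$ of the $p'$-group $R_N(D\cap N)$. They are conjugate under $D\cap N$, and each contains a Sylow $2$-subgroup of $D\cap N$. So they contain $t$ and are conjugate under $O(Z)\cap N$. Since $Z$ commutes with $Z_s$, the same holds for the groups $\bigcap_{x\in Z_s}\Sigma^x$. These are $B$-invariant, and by (ii) every $B$-invariant $2$-subgroup of $N$ lies in one of them.
\end{proof}

\begin{lemma}\label{QP}
$[Q,P]\ne1$.
\end{lemma}

\begin{proof}
Otherwise $Q\le D$ and $C=O(C)M$. Let $S\in\Syl_2(M)\subseteq\Syl_2(C)$. The only involution of $H_0$ which centralizes the quaternion group $S\cap L$ is $t$. By \eqref{fus} we get $N_G(S)\le C$, and so $S\in\Syl_2(G)$. The Thompson transfer lemma and \eqref{fus} now give $H=H_0$. Thus $S$ is semidihedral or wreathed.

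By \cite{ABG}, a simple group with such a Sylow $2$-subgroup is $\mathrm M_{11}$, $\PSL_3(q)$ or $\PSU_3(q)$ with $q$ odd. Since $G$ has non-abelian Sylow $p$-subgroups, $G$ is $\PSL_3(p)$ or $\PSU_3(p)$. Neither has a proper subgroup isomorphic to $\PSL_3(p)$.
\end{proof}

Choose a $2$-subgroup $W$ of $G$ which is maximal subject to being $M$-invariant and containing $QO_2(D)$. Then $W=O_2(N_G(W))$, and $C_W(P)=O_2(D)$ by Lemma~\ref{loc1}. The proof of the first part of the next lemma follows that of Thompson's transitivity theorem.

\begin{lemma}\label{TI}
Every $B$-invariant $2$-subgroup of $G$ which contains $t$ lies in $W$. Moreover, $W\cap W^u=1$ for all $u\in P_s^\#$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of maximal $B$-invariant $2$-subgroups of $G$ which contain $t$. If $J$ is a $B$-invariant $2$-subgroup of $N_G(W)$, then $[J,P]\le W$ by Lemmas~\ref{loc1} and \ref{loc2}(ii), and $C_J(P)\le O_2(D)$ by Lemma~\ref{facts}(ii). So $J\le W$, and hence $W\in\mathcal W$.

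Suppose that $\mathcal W\ne\{W\}$. Choose $W_1\in\mathcal W\setminus\{W\}$ with $I=W\cap W_1$ as large as possible, and put $N=N_G(I)\in\mathcal N$. Let $J$ and $J_1$ be maximal $B$-invariant $2$-subgroups of $N$ containing $N_W(I)$ and $N_{W_1}(I)$ respectively. The choice of $I$ gives $J\le W$. As $O(Z)$ normalizes $W$, Lemma~\ref{loc2}(iii) gives $J_1\le W$. But then $N_{W_1}(I)\le I$, a contradiction.

Since $T$ normalizes $W$ and is transitive on $P_s^\#$, the order of $W\cap W^u$ does not depend on $u\in P_s^\#$. So it equals the order of $I=W^u\cap W^{u^{-1}}$. Suppose that $I\ne1$. By Lemma~\ref{facts}(iii), $B\gen t$ normalizes $I$, and so $N_G(I)\in\mathcal N$. Also $I<W^u$, because $t^ut^{u^{-1}}$ has order $p$. By Lemma~\ref{loc2}(iii), $N_{W^u}(I)$ lies in a $B$-invariant $2$-group containing $t$, and hence in $W$. Thus $|W\cap W^u|>|I|$, a contradiction.
\end{proof}

\begin{lemma}\label{WinC}
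We have $W=QO_2(D)$. If $I$ is an $M$-invariant $2$-subgroup of $G$ containing $t$, then $N_G(I)\le C$.
\end{lemma}

\begin{proof}
Put $D_0=C_Q(P)$, $2^a=|W:O_2(D)|$ and $2^b=|Q:D_0|$. Then $a\ge b$, and both are multiples of $p-1$.

Count the pairs in $s^W\times P^W$ in which the involution normalizes the subgroup. By Lemma~\ref{dih}(ii), each involution occurs in $2^{a/2}$ pairs. By \eqref{fus}, each of the $2^a$ subgroups occurs in at most two. So $|s^W|\le2^{a/2+1}$, that is,
\[ |C_W(s)|\ge2^{a/2-1}|O_2(D)|. \]
The index of $Y=W\cap Q_s$ in $C_W(s)$ is at most
\[ |C:Q|_2\le|M|_2/|D_0|\le4(p+1)|O_2(D)|/|D_0|. \]
Hence $|Y|\ge2^{a/2}|D_0|/(8(p+1))$.

For $u\in P_s^\#$, the subgroups $Y$ and $Y^u$ of $Q_s$ intersect trivially by Lemma~\ref{TI}. So $|Y|^2\le2^b|D_0|$. As $t\in D_0$, we conclude that
\[ 2^{a-b}\le32(p+1)^2<2^{p-1}. \]
Thus $a=b$ and $W=QO_2(D)$.

Now let $N=N_G(I)$. By Lemmas~\ref{loc1} and \ref{loc2}(i), $N=O(N)O_2(N)M$. Here $O(N)$ centralizes $I$, and $O_2(N)\le W\le C$ by Lemma~\ref{TI}. So $N\le C$.
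\end{proof}

It follows that $O(C)W$ is normal in $C$.

\begin{lemma}\label{inv}
Every $Z_s$-invariant $2$-subgroup of $R$ lies in $O(C)W$.
\end{lemma}

\begin{proof}
Let $x\in Z_s\cap O(C_s)$. Then $[C_Q(s),x]\le Q\cap O(C_s)=1$, and so $x$ centralizes $Q$ by Thompson's $A\times B$ lemma. By Lemma~\ref{QP} the Frobenius group $B$ is faithful on $Q$, so $x=1$. Hence $D\cap O(C)=1$ and $C_{O(C)W}(P)=O_2(D)$. Thus $R/O(C)W$ is $Z_s$-isomorphic to $D/O_2(D)$, and Lemma~\ref{facts}(ii) applies.
\end{proof}

Lemmas~\ref{dih}(i) and \ref{facts}(v), conjugated by $w$, give the following source of conjugates of $t$.

\begin{lemma}\label{conj}
Let $J$ be a $P_s\gen t$-invariant subgroup of $R_s$ with $C_J(P_s)\le Z_s$. Then every involution in $Jt$ is conjugate to $t$ under $\gen{J,L_s}$.\qed
\end{lemma}

\begin{lemma}\label{centre}
$\Omega_1(Z(W))=\gen t$.
\end{lemma}

\begin{proof}
Put $U=\Omega_1(Z(W))=\gen t\times[U,P]$ and suppose that $[U,P]\ne1$. Then $|[U,P]|\ge2^{p-1}$. As $U\le Q$, the group $U$ is normal in $C$ and is centralized by $O(C)W$.

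Since $[U,P]$ is a free $Z_s$-module, $|C_U(Z_s)|\ge4$. The image of $C_U(Z_s)$ in $C_s/R_s\cong\PGL_2(p)$ is normalized by the image of $T$, which is cyclic of order $p-1$. So it is not a fours group. Hence there is an involution $y\in C_U(Z_s)\cap R_s$. By Lemma~\ref{conj} with $J=C_{R_s}(Z_s)$, there is $g\in C_G(Z_s)$ such that $(ty)^g=t$. Thus $W^g$ is a $Z_s$-invariant subgroup of $C$, and $W^g\cap R\le O(C)W$ by Lemma~\ref{inv}.

Let $A$ be an elementary abelian subgroup of $W^g$ of maximal order. Then $|A:A\cap R|\le4$. Also $(A\cap R)U$ is an elementary abelian subgroup of $O(C)W$, so its order is at most $|A|$. Hence $|U:C_U(A)|\le4$.

Suppose that $x\in A\setminus R$. The normalizer of a split torus of $\PGL_2(p)$ contains reflections from both classes of involutions. So some product of two conjugates of $xR$ is a non-trivial element of a split torus. Two suitable conjugates of that element generate a group of order divisible by $p$. Hence some four $C$-conjugates of $x$ generate a group containing $P$. This gives $|[U,P]|\le4^4$, a contradiction.

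Therefore $J(W)^g\le O(C)W$. After multiplying $g$ by an element of $O(C)$, we may assume that $g$ normalizes $J(W)$. Since $t\in J(W)$, Lemma~\ref{WinC} gives $g\in C$. This contradicts $(ty)^g=t$.
\end{proof}

Define
\[ V=\{x\in Q\mid x^2\in\gen t\text{ and }[x,W]\le\gen t\}. \]
This is a normal subgroup of $C$, and $V/\gen t$ is elementary abelian.

\begin{lemma}\label{VP}
$[V,P]\ne1$.
\end{lemma}

\begin{proof}
Let $V_0$ be the largest normal subgroup of $C$ in $C_Q(P)$. By Lemma~\ref{QP} there is a chief factor $V_1/V_0$ of $C$ in $Q$, and $Y=[V_1,P]\ne1$. The group $W$ centralizes $V_1/V_0$. Also $V_0$ is centralized by every $C$-conjugate of $P$, and hence by $[Q,P]$.

For $y\in Y$ and $x\in[Q,P]$ we therefore have $[y,x]\in V_0\le D$ and $[y,x]^2=[y^2,x]=1$. Thus $[y,x]\in\gen t$. In particular $Y\gen t/\gen t$ is abelian, so $P$ acts fixed-point-freely on it and $Y\cap V_0\le\gen t$. Both $\Phi(Y)$ and $[Y,O_2(D)]$ lie in $Y\cap V_0$. As $W=[Q,P]O_2(D)$, we conclude that $Y\le V$.
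\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
By Lemma~\ref{VP}, $V/\gen t$ has a free $\gen s$-submodule of dimension at least $p-1$. So both $|C_V(s)|$ and $|V:C_V(s)|$ are at least $2^{(p-1)/2}$. In particular,
\begin{equation}\label{low}
|V_s:C_{V_s}(t)|\ge2^{(p-1)/2}.
\end{equation}
The image of $C_V(s)$ in $C_s/R_s$ is cyclic or dihedral with Frattini subgroup of order at most $2$, so it has order at most $8$. Hence $V\cap R_s\ne1$. This group is $T$-invariant, and so it lies in $O(C_s)W_s$ by Lemma~\ref{inv}.

Choose an involution $y\in V\cap R_s$ which is centralized by $O_2(Z_s)$. Then $y\ne t$. By Lemma~\ref{facts}(ii), we may apply Lemma~\ref{conj} to the centralizer of $O_2(Z_s)$ in $O(C_s)W_s$. This gives $ty\in t^G$. By Lemma~\ref{centre}, $y^W=\{y,ty\}$. So $y\in t^G$. Put $Q_y=O_2(C_G(y))$.

Let $\kappa=|D:O_2(D)|_2\le2$, so that $|C|_2=\kappa|W|(p^2-1)_2$. The $2$-group $S=C_W(y)O_2(Z_s)$ centralizes $t$ and $y$ and has order $|W|(p-1)_2/2$. Since $Q_yS$ is a $2$-subgroup of $C_G(y)$, we get
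\[ |Q_y:C_{Q_y}(t)|\le|Q_yS:S|\le2\kappa(p+1)_2. \]

Put $Y=C_{V_s}(y)$. As $y\in O(C_s)W_s$, we have $[V_s,y]\le\gen s$ and so $|V_s:Y|\le2$. The group $Y/(Y\cap Q_y)\gen s$ is an elementary abelian section of $C_G(y)/Q_y$, of rank $\rho$ say. A Sylow $2$-subgroup of $C/Q$ is a quotient of one of $M/\gen t$. Hence $\rho\le4$ by Lemma~\ref{facts}(i) and (ii), and $\rho\le3$ if $p\equiv3\pmod4$. Since $t$ centralizes $s$, these estimates combine to give
\[ |V_s:C_{V_s}(t)|\le2^{\rho+2}\kappa(p+1)_2. \]

If $p=17$, then $\kappa=1$ and the right side is at most $2^7$. If $p=19$, or if $p\equiv1\pmod4$ and $p\ge29$, it is at most $2^8$. If $p\equiv3\pmod4$ and $p\ge23$, it is at most $64(p+1)$. In each case it is less than $2^{(p-1)/2}$, contrary to \eqref{low}.
\end{proof}

\section{The proof of Theorem~\ref{three}}

Suppose that $H$ is strongly $3$-embedded in $G$ and that $H^*=F^*(H)\cong\PSL_3(3)$. Put $\epsilon=|H:H^*|\le2$ and $n=|G:H|$. The $3'$-subgroups of $H^*$ have order at most $16$, so $n>5616/16=351$.

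Let $x$ and $y$ represent the two classes of elements of order $3$ in $H^*$, with $|C_G(x)|=54\epsilon$ and $|C_G(y)|=9\epsilon$. Both classes are rational. For a character $\chi$ write $(d,a,b)=(\chi(1),\chi(x),\chi(y))$. By \cite{Atlas}, the irreducible characters of $H^*$ give the triples
\[ (1,1,1),\ (12,3,0),\ (13,4,1),\ (16,-2,1),\ (26,-1,-1),\ (27,0,0),\ (39,3,0). \]
The fourth occurs four times, the fifth three times and the others once. The outer automorphism fixes no character of degree $16$. Define
\[ f(\chi)=\frac{ab(a+2b)}{3d}. \]
The sum of $f$ over the irreducible characters of $H^*$ is $3/2$.

\begin{lemma}\label{sum}
$\sum_{\chi\in\mathrm{Irr}(G)}f(\chi)=3\epsilon/(2n)<3/351$.
\end{lemma}

\begin{proof}
Consider a triple with product $1$ in $x^G\times x^G\times y^G$ or in $x^G\times y^G\times y^G$. It generates a quotient $Y$ of the $(3,3,3)$ triangle group, so $Y$ has an abelian normal subgroup of index dividing $3$. Thus $Y$ has a normal $3$-complement. Its Sylow $3$-subgroups are not cyclic, since $\gen x$ and $\gen y$ are not conjugate in $G$. By coprime action $Y$ lies in a conjugate of $H$, which is unique.

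As $H$ controls the fusion of its $3$-elements, $G$ has exactly $n$ times as many triples of each type as $H^*$. By the formula for class multiplication coefficients, the sums $\sum a^2b/d$ and $\sum ab^2/d$ for $G$ are $\epsilon/n$ times those for $H^*$.
\end{proof}

Let $\Psi(\chi)=4a^2+5ab+30b^2$. This form is positive definite.

\begin{lemma}\label{ineq}
If $\chi\in\mathrm{Irr}(G)$, then $-f(\chi)\le\Psi(\chi)/(475\epsilon)$.
\end{lemma}

\begin{proof}
Restricting to $H^*$ and using the list above, we find that $a\equiv b\pmod3$ and
\[ d\ge d_0=\max\{-14a-12b,\ 4a-30b,\ 6b-5a\}. \]
Since $\chi$ has norm $1$, we also have $a^2+6b^2<54\epsilon\le108$. We may assume that $h=-ab(a+2b)/3$ is positive. This leaves sixteen pairs $(a,b)$. Twelve are listed below. The other four, $(-2,-2)$, $(-3,-3)$, $(-8,-2)$ and $(-2,4)$, are multiples of listed pairs.
\[
\begin{array}{c|ccc||c|ccc}
(a,b)&h&\Psi&d_0&(a,b)&h&\Psi&d_0\\\hline
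(-1,-1)&1&39&26&(8,-1)&16&246&62\\
(-4,-1)&8&114&68&(7,-2)&14&246&88\\
(-7,-1)&21&261&110&(-1,2)&2&114&17\\
(-10,-1)&40&480&152&(-3,3)&9&261&33\\
(-1,-4)&12&504&116&(-5,-2)&30&270&94\\
(5,-1)&5&105&50&(-6,-3)&72&504&120
\end{array}
\]
The homogeneous inequality $475\epsilon h\le d_0\Psi$ holds in every case, except when $\epsilon=2$ and $(a,b)$ is $(-5,-2)$ or $(-6,-3)$.

In these two cases $d-d_0=d+14a+12b$. On the irreducible characters of $H^*$, this linear form is $0$ in degrees $16$ and $26$ and is at least $27$ otherwise. If $d=d_0$, then $\chi|_{H^*}$ has exactly $(b-a)/3=1$ constituent of degree $16$, which is impossible when $\epsilon=2$. So $d\ge d_0+27$, and then $950h\le d\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By column orthogonality, the sum of $\Psi$ over the non-principal irreducible characters of $G$ is $486\epsilon-39$. Lemma~\ref{ineq} gives
\[ \sum_{\chi\in\mathrm{Irr}(G)}f(\chi)\ge1-\frac{486\epsilon-39}{475\epsilon}\ge\frac{17}{950}>\frac3{351}, \]
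contrary to Lemma~\ref{sum}.
\end{proof}

Theorems~\ref{large} and \ref{three}, together with \cite[Theorem 1.1]{PS2}, prove Theorem~\ref{main}.

\end{document}
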